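\documentclass[leqno, a4paper, 12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bC{{\mathbb C}}
\newcommand\bD{{\mathbb D}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\fp{\mathfrak{p}}
\newcommand\Ext{{\rm Ext}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Lie{{\rm Lie}}
\newcommand\N{{\rm N}}

\title{Which algebraic groups occur as special fibers of N\'eron models?}
\author{Claude}
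\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a complete discrete valuation ring with algebraically closed
residue field $k$. If $k$ has characteristic $0$, we realize each
connected commutative algebraic group over $k$ as the special fiber of
the N\'eron model of an abelian variety. In characteristic $p > 0$, we
do the same up to a unipotent direct factor, for each group whose
abelian quotient lifts to the given ring. The extra factor is a vector
group when $p$ is odd. Witt groups show that it cannot be omitted.
\end{abstract}

\section{Introduction and main results}
\label{sec:int}

Let $R$ be a complete discrete valuation ring with fraction field $K$
and algebraically closed residue field $k$ of characteristic
$p \geq 0$. An abelian variety $A$ over $K$ has a N\'eron model $\cA$
over $R$, whose special fiber $\cA_k$ is a commutative algebraic group
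(see \cite{BLR}; algebraic groups are smooth by convention). Much is
known about the possible groups of components of $\cA_k$: their
prime-to-$p$ parts were constrained by Lorenzini \cite{Lorenzini} and
classified by Edixhoven \cite{Ed95}. Here we consider the corresponding
problem for connected groups: which of them occur as $\cA_k$? We solve
it when $p = 0$, and up to a unipotent direct factor when $p > 0$.

A connected commutative algebraic group $G$ over $k$ is an extension
\begin{equation}\label{eqn:G}
0 \longrightarrow T \times U \longrightarrow G \longrightarrow B
\longrightarrow 0
\end{equation}
of an abelian variety $B$ by the product of a torus $T$ and a connected
unipotent group $U$. The case where $U$ is trivial is that of
semi-abelian reduction, which is covered by Mumford's construction
\cite[Chap.~III]{FC}. Certain products of Witt groups arise from Weil
restrictions of Tate curves. But when $p > 0$, the groups $U$ have
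moduli already in dimension $2$ (see \cite[Chap.~VII]{Serre}), and we
know of no earlier result which allows one to prescribe $U$, or the
extension of $B$ by $U$. Both can be prescribed:

\begin{theorem}\label{thm:first}
Let $G$ be a connected commutative algebraic group over $k$, whose
abelian quotient $B$ lifts to an abelian scheme over $R$. Then there is
an abelian variety $A$ over $K$, with semi-abelian reduction over a tame
extension of $K$, such that
\[ \cA_k \cong G \times V \]
for a connected unipotent group $V$. One can take $V$ trivial if
$p = 0$, a vector group if $p$ is odd, and killed by $4$ if $p = 2$.
\end{theorem}

The assumption on $B$ is automatic when $R = k[[\pi]]$, and in
particular when $p = 0$. In mixed characteristic it holds if $G$ is
affine, or if $B$ has a separable polarization \cite{Oort}; it always
holds after a finite extension of $R$ \cite{NO}.

Here is an outline of the construction. If $A$ acquires semi-abelian
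reduction over a tame extension of degree $e$, then a theorem of
Edixhoven \cite{Ed92} describes $\cA_k$ as the group of fixed points of
$\mu_e$ in a Weil restriction from $k[s]/(s^e)$ to $k$. We use this
description in reverse. Write the group law of $U$ in triangular
coordinates $x_1,\ldots,x_d$, and put $z_i = s^{w_i} x_i$ for rapidly
increasing powers $w_i$ of $p$. In the coordinates $z_i$, the law becomes
a $\mu_e$-equivariant deformation of the additive law. For $e = p^a - 1$,
we approximate it by a $p$-divisible group, which we embed in a polarized
deformation of an abelian variety with an action of $\mu_e$. The
polarization forces additional weights to occur in the Lie algebra. These
can all be made at least $(e-1)/2$, and they account for the factor $V$.

In prime characteristics, that factor is needed:

\begin{theorem}\label{thm:second}
Assume that $n = 2$ and $p \geq 13$, or that $n \geq 3$ and $p > 2n + 1$.
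Then there is no abelian variety $A$ over $K$ such that the neutral
component of $\cA_k$ is isogenous to the Witt group $W_n$.
\end{theorem}

We do not determine which groups occur with $V$ trivial when $p > 0$,
nor whether $V$ can be taken to be a vector group when $p = 2$.

The filtration of $\cA_k$ used below is that of \cite[\S 5]{Ed92}; see
\cite{HN} for later developments. Twists of abelian varieties with
cyclotomic multiplication already serve in \cite{Ed95} to realize groups
of components. The unipotent groups attached to degenerate curves of
genus two are studied by Penniston \cite{Penniston}, and the extension
of the group of components by the neutral component, by Liu and
Lorenzini \cite{LL}.

Section \ref{sec:tame} recalls tame descent and reduces Theorem
\ref{thm:first} to the construction of certain equivariant abelian
schemes. Section \ref{sec:cyc} provides their special fibers and treats
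characteristic $0$. Section \ref{sec:pos} treats prime characteristics
and ends with the proof of Theorem \ref{thm:first}. Theorem
\ref{thm:second} is proved in Section \ref{sec:per}.

\section{Tame descent and N\'eron models}
\label{sec:tame}

\subsection{Equivariant schemes}
\label{subsec:equi}

We fix a uniformizer $\pi$ of $R$ and an integer $e \geq 1$, invertible
in $k$. Let
\[ S := R[s]/(s^e - \pi), \qquad L := S[1/s], \qquad
C := S/\pi S = k[s]/(s^e). \]
The Galois group of $L/K$ is $\Gamma := \mu_e(R) = \mu_e(k)$, where
$\zeta$ sends $s$ to $\zeta s$. A \emph{$\Gamma$-scheme} is a separated
$S$-scheme $\cX$ of finite type, with an action of $\Gamma$ compatible
with that on $S$. For a group scheme, the action must respect the group
law. We denote by $X_0$ the fiber of $\cX$ at $s = 0$.

The group $\Gamma$ acts on $\cX(Q \otimes_R S)$ for each $R$-algebra
$Q$, and on $X_0$ by $k$-automorphisms. We say that a vector $\xi$ in a
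representation of $\Gamma$ over $k$ has \emph{weight} $j$, where
$0 \leq j < e$, if $\zeta \cdot \xi = \zeta^{-j} \xi$ for all $\zeta$;
equivalently, $\xi \otimes s^j$ is invariant. The weights of an
algebraic group with an action of $\Gamma$ are those of its Lie algebra.

Homomorphisms of abelian schemes, or of $p$-divisible groups, over
$S/(s^j)$ are determined by their reduction modulo $s$; we refer to this
as rigidity. Given such an object over $k$ with an action of $\Gamma$,
we call a deformation \emph{equivariant} if the action lifts, compatibly
with that on the base. The lift is then unique. Moreover, a homomorphism
between equivariant deformations is equivariant if its reduction is so.
Duals of abelian schemes and $p$-divisible groups are denoted by an
exponent $t$.

\subsection{Their fixed points}
\label{subsec:fix}

Let $\cX$ be a smooth commutative $\Gamma$-group scheme. The functor
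\[ Q \longmapsto \cX(Q \otimes_k C)^{\Gamma} \]
on $k$-algebras is represented by an algebraic group $\N(\cX)$, the
fixed locus of $\Gamma$ in the Weil restriction of $\cX_C$ (see
\cite[\S\S 2--3]{Ed92}). For $j \geq 1$, let $\N^j = \N^j(\cX)$ be the
subgroup of points that are trivial modulo $s^j$. Thus $\N^j = 0$ for
$j \geq e$.

\begin{lemma}\label{lem:fil}
{\rm (i)} We have $\N(\cX)/\N^1 = X_0^{\Gamma}$. For $1 \leq j < e$,
the quotient $\N^j/\N^{j+1}$ is the vector group associated with the
weight $j$ subspace of $\Lie(X_0)$.

\smallskip\noindent
{\rm (ii)} If $2j \geq e$, then $\N^j$ is a vector group.

\smallskip\noindent
{\rm (iii)} If $p > 0$, then $p \, \N^j \subset \N^{pj}$.

\smallskip\noindent
{\rm (iv)} For any smooth $\Gamma$-scheme $\cX$, the reduction map
$\cX(S)^{\Gamma} \to X_0(k)^{\Gamma}$ is surjective.
\end{lemma}

\begin{proof}
(i) By smoothness, the map
$\cX(Q[s]/(s^{j+1})) \to \cX(Q[s]/(s^j))$ is surjective for
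$1 \leq j < e$, with kernel $\Lie(X_0) \otimes_k s^j Q$. As $e$ is
invertible on this kernel, taking invariants preserves exactness.

(ii) The ideal $s^j C$ has square zero. So the points that are trivial
modulo $s^j$ form the vector group $\Lie(\cX_C) \otimes_C s^j C$, on
which $\Gamma$ acts linearly.

(iii) Since $p = 0$ in $C$, multiplication by $p$ in $\cX_C$ factors
through the relative Frobenius morphism.

(iv) The lifts to $S/(s^{j+1})$ of an invariant point over $S/(s^j)$
form an affine space over $k$, on which $\Gamma$ acts by affine maps.
The barycenter of an orbit is an invariant lift. We conclude by
completeness of $S$.
\end{proof}

The argument in (iv) will be used several times, under the name of
\emph{averaging}.

Now let $A$ be an abelian variety over $K$. The N\'eron model $\cA'$ of
$A_L$ is a $\Gamma$-group scheme. By \cite[Thm.~4.2]{Ed92}, $\cA$ is the
fixed locus of $\Gamma$ in the Weil restriction of $\cA'$ from $S$ to
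$R$. Both operations commute with base change, so that
\begin{equation}\label{eqn:edix}
\cA_k \cong \N(\cA').
\end{equation}

\subsection{Their extensions by tori}
\label{subsec:tori}

Let $B$ be an abelian variety over $k$. We say that an abelian
$\Gamma$-scheme $\cX$ is \emph{adapted to $B$} if $X_0 = B \times P$,
where $\Gamma$ acts trivially on $B$, and acts on the abelian variety
$P$ with $P^{\Gamma} = 0$. Then $\N(\cX)$ is an extension of $B$ by the
connected unipotent group $\N^1$.

\begin{proposition}\label{prop:tori}
Let $\cX$ be adapted to $B$, and let $H$ be an extension of $B$ by a
torus $T$. Then there is an abelian variety $A$ over $K$, with
semi-abelian reduction over $L$, such that
$\cA_k \cong H \times_B \N(\cX)$.
\end{proposition}

\begin{proof}
Let $M$ be the character group of $T$, with basis $m_1,\ldots,m_r$; we
also write $T$ for the split torus over $R$ with this character group.
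The extension $H$ is classified by a homomorphism
$M \to B^t(k) \subset X_0^t(k)^{\Gamma}$. By Lemma \ref{lem:fil} (iv),
this lifts to a homomorphism $c : M \to \cX^t(S)^{\Gamma}$, which
classifies an extension
\[ 0 \longrightarrow T_S \longrightarrow \cE \longrightarrow \cX
\longrightarrow 0. \]
Such extensions have no nontrivial automorphisms. Hence the action of
$\Gamma$ lifts to $\cE$, and it is trivial on the preimage $H$ of $B$ in
$E_0$. So $E_0^{\Gamma} = H$. As $T$ has only weight $0$, Lemma
\ref{lem:fil} (i) gives $\N^1(\cE) \cong \N^1(\cX)$, and therefore
\[ \N(\cE) \cong H \times_B \N(\cX). \]
Every $x \in \cX(S)^{\Gamma}$ reduces to a point of $B$. Applying Lemma
\ref{lem:fil} (iv) to the fiber of $\cE$ over $x$, we see that
\begin{equation}\label{eqn:onto}
\cE(S)^{\Gamma} \longrightarrow \cX(S)^{\Gamma} \quad
\text{is surjective.}
\end{equation}

We now choose invariant periods. Take an invariant polarization
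$\nu : \cX^t \to \cX$, and an integer $l > 0$ such that
$\lambda := l \nu^{-1}$ is a polarization of $\cX$. Put
$c^t := \nu \circ c$, so that $\lambda \circ c^t = l c$. Let $\cP$ be
the Poincar\'e biextension. Then $(c^t \times c)^* \cP^{-1}$ is a
symmetric biextension of $M \times M$ by $\bG_m$. Each of its fibers is
a push-out of a fiber of $\cE$, and hence has an invariant section over
$S$ by (\ref{eqn:onto}). Choose such sections at the pairs $(m_i,m_j)$
with $i \leq j$, and extend them by symmetry and bimultiplicativity to a
trivialization $\tau_0$. (The symmetry is the identity along the
diagonal, since it is so at the origin of $\cX^t$.) Let $b$ be the
bilinear form on $M$ with orthonormal basis $m_1,\ldots,m_r$, and put
\[ \tau(m,m') := \pi^{b(m,m')} \, \tau_0(m,m'). \]
This trivialization over $L$ is symmetric, positive and invariant.
Together with $\lambda$, $c$, $c^t$ and the map $l : M \to M$, it forms
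a polarized degeneration datum.

By Mumford's construction
\cite[Chap.~III, Cor.~7.2, Prop.~8.1]{FC}, this datum yields
functorially a semi-abelian scheme $\cS$ over $S$, with abelian generic
fiber and with the same formal completion as $\cE$. Moreover,
$\cS(S) = \cE(S)$ and $\cS(L) = \cE(L)/M$, where $M$ is embedded by means
of $\tau$. By functoriality, $\cS$ is a $\Gamma$-group scheme. Thus
$\cS_L$ descends to an abelian variety $A$ over $K$. Since $\cS$ is the
neutral component of the N\'eron model of $A_L$ (see
\cite[\S 7.4]{BLR}), the isomorphism (\ref{eqn:edix}) identifies
$\N(\cS) = \N(\cE)$ with an open subgroup of $\cA_k$.

The map $A(K) \to \cA_k(k)$ is surjective, so it remains to check that
$A(K) \subset \cS(S)$. We have $A(K) = \cE(L)^{\Gamma}/M$, because
$H^1(\Gamma,M) = 0$. Also,
$\cE(L)^{\Gamma} = T(K) + \cE(S)^{\Gamma}$ by (\ref{eqn:onto}). The
valuation of $L$ defines a homomorphism $\cE(L) \to \Hom(M,\bZ)$ with
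kernel $\cE(S)$. It maps both $T(K)$ and $M$ onto $e \, \Hom(M,\bZ)$,
as $b$ is unimodular. Hence $\cE(L)^{\Gamma} \subset M + \cE(S)$, as
required.
\end{proof}

\section{Abelian varieties with cyclotomic multiplication}
\label{sec:cyc}

\subsection{Prescribing the weights}
\label{subsec:cm}

In this section, we assume that $e$ has at least two prime factors.
Let $F$ be the $e$-th cyclotomic field and $\cO_F$ its ring of integers.
We identify $\Gamma$ with $\mu_e(F)$, and $(\bZ/e\bZ)^*$ with a set of
integers between $0$ and $e$. A \emph{type} is a subset of
$(\bZ/e\bZ)^*$ containing exactly one element of each pair $\{j, e-j\}$.

\begin{lemma}\label{lem:cm}
For each type $\Sigma$, there is an abelian variety $P_{\Sigma}$ over
$k$ with an action of $\cO_F$, satisfying the following:

\smallskip\noindent
{\rm (i)} Its weights are the elements of $\Sigma$, each with
multiplicity $1$.

\smallskip\noindent
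{\rm (ii)} $P_{\Sigma}^{\Gamma} = 0$.

\smallskip\noindent
{\rm (iii)} There is an invariant polarization
$P_{\Sigma}^t \to P_{\Sigma}$ whose degree is invertible in $k$.

\smallskip\noindent
{\rm (iv)} If $p > 0$, then $P_{\Sigma}[\fp^{\infty}]$ has height
$[F_{\fp} : \bQ_p]$ for each prime $\fp$ of $\cO_F$ above $p$.
\end{lemma}

\begin{proof}
Choose a homomorphism to $k$ from the ring of algebraic integers in
$\bC$. It identifies the complex embeddings of $F$ with the ring
homomorphisms $\cO_F \to k$, that is, with the characters
$\zeta \mapsto \zeta^{-j}$ of $\Gamma$ for $j \in (\bZ/e\bZ)^*$. Thus
$\Sigma$ becomes a CM type of $F$.

Let $\zeta$ generate $\Gamma$. The complex torus $\bC^{\Sigma}/\cO_F$
has the invariant Riemann form
${\rm Tr}_{F/\bQ}(\beta (\zeta - \zeta^{-1}) x \bar{y})$, where
$\beta \in \cO_F$ is totally real with suitable signs. If $p > 0$, we
choose $\beta$ prime to $p$; the form then has discriminant prime to $p$.
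The resulting polarized abelian variety is defined, together with its
$\cO_F$-action, over a number field (see \cite[\S\S 6, 12]{Shimura}),
and it has potentially good reduction \cite[Thm.~6]{ST}. Let $P_{\Sigma}$
be its specialization to $k$. Then (i) and (iv) are inherited from
characteristic $0$. A suitable multiple of the inverse polarization
gives (iii). Finally, (ii) holds because $1 - \zeta$ is a unit of
$\cO_F$.
\end{proof}

\subsection{Deformations in characteristic zero}
\label{subsec:zero}

\begin{proposition}\label{prop:zero}
Assume that $p = 0$ and $e = 6$. Let $G$ be an extension of an abelian
variety $B$ by a vector group $U$. Then there is an abelian
$\Gamma$-scheme $\cX$, adapted to $B$, such that $\N(\cX) \cong G$
over $B$.
\end{proposition}

\begin{proof}
We have $S = k[[s]]$. Let $P$ be the product of $\dim(U)$ copies of the
elliptic curve $P_{\{1\}}$, and identify $U$ with $\Lie(P)$. Equip the
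dual of $X_0 := B \times P$ with an invariant product polarization. Its
differential identifies $H^1(X_0,\cO)$ with $\Lie(X_0)$. The polarized
deformations of $X_0$ are pro-represented by a power series ring, whose
tangent space consists of the symmetric tensors in
$H^1(X_0,\cO) \otimes \Lie(X_0)$ (see \cite[\S 2]{Oort}).

The extension $G$ is determined by its class as a torsor,
$\eta \in H^1(B,\cO) \otimes \Lie(P)$ (see
\cite[Chap.~VII, no.~17]{Serre}). Let $\theta$ be the sum of $\eta$ and
its transpose. This is a tangent vector of weight $1$. In suitable
coordinates, $\Gamma$ acts linearly on the deformation space. The line
$s \mapsto s \theta$ then defines an equivariant polarized formal
deformation over $S$. By Grothendieck's existence theorem, it comes from
an abelian $\Gamma$-scheme $\cX$, which is adapted to $B$.

Let $J$ be the Weil restriction of $\cX \otimes_S k[s]/(s^2)$ to $k$.
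It is an extension of $X_0$ by $\Lie(X_0)$. Its local sections are the
local trivializations of the first-order deformation, so its class as a
torsor is $\pm \theta$. The weights of $X_0$ are $0$ and $1$; hence
$\N^2 = 0$ and $\N(\cX) = J^{\Gamma}$. By Lemma \ref{lem:fil} (i), this
group is obtained from $J$ by pull-back to $B$ and push-out to
$\Lie(P)$. Its class is therefore $\pm \eta$, and $\N(\cX) \cong G$
over $B$.
\end{proof}

\section{Deformations in prime characteristics}
\label{sec:pos}

\subsection{The special fiber}
\label{subsec:spe}

In this section, $p > 0$ and $G$ is a commutative extension of an
abelian variety $B$ by a connected unipotent group $U$ of dimension
$d \geq 1$. We assume that $B$ lifts to an abelian scheme $\cB$ over $R$.

Since $U$ is an iterated extension of copies of $\bG_a$, it has
coordinates $x_1,\ldots,x_d$ in which the group law is
\begin{equation}\label{eqn:law}
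(x + x')_i = x_i + x'_i +
f_i(x_1,\ldots,x_{i-1}; x'_1,\ldots,x'_{i-1}),
\end{equation}
for polynomials $f_i$ such that $f_i(x;0) = f_i(0;x') = 0$. Choose
successively powers $w_1 < \cdots < w_d$ of $p$, so that each monomial
of $f_i$ has degree $< w_i$ when $x_j$ and $x'_j$ are given degree
$w_j$. Then choose an even integer $a \geq 4$, so large that
\[ e := p^a - 1 \quad \text{satisfies} \quad w_d < (e-1)/2. \]
The integer $e = (p^{a/2} - 1)(p^{a/2} + 1)$ is not a prime power. The
subgroup $\langle p \rangle = \{ 1, p, \ldots, p^{a-1} \}$ of
$(\bZ/e\bZ)^*$ contains the $w_i$, and does not contain $-1$. So we may
define types $\Sigma_1,\ldots,\Sigma_d$ by
\[ \Sigma_i := \{ w_i \} \cup
\{ e - j \mid j \in \langle p \rangle, \ j \neq w_i \} \cup
\{ j \in (\bZ/e\bZ)^* \mid j > e/2, \ j \notin \pm \langle p \rangle \}.
\]
Let $P := P_{\Sigma_1} \times \cdots \times P_{\Sigma_d}$, and let
$\nu_P : P^t \to P$ be an invariant polarization of degree prime to $p$.
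Note that $e - p^{a-1}$ is at least $e/2$ if $p$ is odd, and equals
$(e-1)/2$ if $p = 2$. Thus we have:

\smallskip\noindent
(W) \quad The weights $w_1,\ldots,w_d$ occur in $P$ with multiplicity
$1$. All other weights of $P$ are $\geq (e-1)/2$, and they are
$\geq e/2$ if $p$ is odd.

\smallskip

The primes of $\cO_F$ above $p$ correspond to the cosets of
$\langle p \rangle$ in $(\bZ/e\bZ)^*$. The weights of $P[\fp^{\infty}]$
are those weights of $P$ that lie in the coset of $\fp$. Let $\fp_0$
correspond to $\langle p \rangle$, and put $Y := P[\fp_0^{\infty}]$.
Complex conjugation fixes no prime above $p$. Choosing one prime in each
conjugate pair, with $\fp_0$ among those chosen, we obtain
$\Gamma$-stable decompositions
\[ P[p^{\infty}] = Y_+ \times Y_-, \qquad Y_+ = Y \times Y'. \]
Since $\nu_P$ is invariant, its Rosati involution induces complex
conjugation on $\cO_F$. So $\nu_P$ restricts to isomorphisms
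$Y_+^t \cong Y_-$ and $Y_-^t \cong Y_+$.

\begin{lemma}\label{lem:Y}
The $p$-divisible group $Y$ is connected. As a formal group, it has
coordinates $z_1,\ldots,z_d$ in which
$\zeta \cdot (z_i) = (\zeta^{-w_i} z_i)$, and in which its law $F_0$ is
additive modulo terms of degree $> e$.
\end{lemma}

\begin{proof}
The factor $Y_i := P_{\Sigma_i}[\fp_0^{\infty}]$ has height $a$ and
dimension $1$, since
$\Sigma_i \cap \langle p \rangle = \{ w_i \}$. The rational Tate module
of its \'etale quotient is a vector space over $F_{\fp_0}$, of dimension
$< a$ over $\bQ_p$. So it is zero, and $Y_i$ is connected. As $e$ is
prime to $p$, we may choose a coordinate $z_i$ on $Y_i$ in which $\Gamma$
acts linearly. The group law commutes with this action, and $w_i$ is
prime to $e$. Hence each monomial of the law has degree congruent to $1$
modulo $e$.
\end{proof}

\subsection{A deformation of the $p$-divisible group}
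\label{subsec:pdiv}

\begin{lemma}\label{lem:formal}
There is an equivariant deformation $\cY$ of $Y$ over $C$, with
coordinates lifting $z_1,\ldots,z_d$, such that
\[ \psi : U_C \longrightarrow \cY, \qquad
(x_1,\ldots,x_d) \longmapsto (s^{w_1} x_1, \ldots, s^{w_d} x_d) \]
is an equivariant homomorphism. Here $\Gamma$ acts on $U_C$ through $C$.
\end{lemma}

\begin{proof}
Substituting $x_i = s^{-w_i} z_i$ in (\ref{eqn:law}), we obtain the law
\[ \widetilde{F}_i(z,z') := z_i + z'_i +
s^{w_i} f_i\big( (s^{-w_j} z_j)_j ; (s^{-w_j} z'_j)_j \big). \]
By the choice of the $w_i$, this is a commutative formal group law over
$k[s]$, additive modulo $s$. We view it over $C$. It is equivariant for
the semilinear action $\zeta \cdot (z_i) = (\zeta^{-w_i} \zeta(z_i))$.
Indeed, $\widetilde{F}_i$ is homogeneous of degree $w_i$ when $s$ has
degree $1$ and $z_j$, $z'_j$ have degree $w_j$.

Recall that an $m$-bud is a commutative formal group law modulo terms of
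degree $> m$. By Lazard's extension theorem \cite{Lazard}, every $m$-bud
over any ring, in any number of variables, extends to an $(m+1)$-bud.
The extensions form a torsor under the module of symmetric additive
$2$-cocycles that are homogeneous of degree $m + 1$.

By Lemma \ref{lem:Y}, $\widetilde{F}$ defines an equivariant $e$-bud
over $C$ which lifts that of $F_0$. Suppose it has been extended to an
equivariant $m$-bud lifting that of $F_0$, and choose any extension to an
$(m+1)$-bud. Its reduction modulo $s$ differs from $F_0$ by a cocycle
with coefficients in $k \subset C$, which we may subtract. So the
extensions that lift the $(m+1)$-bud of $F_0$ form a nonempty affine
space over $k$. By averaging, one of them is equivariant.

In the limit we obtain an equivariant formal group $\cY$ over $C$ which
lifts $Y$, and whose law agrees with $\widetilde{F}$ in degrees
$\leq e$. It is $p$-divisible, since $Y$ is so and $C$ is artinian.
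For any $C$-algebra $Q$, the terms of degree $> e$ vanish on points with
coordinates in $sQ$. Hence $\psi$ is a homomorphism; its equivariance is
clear.
\end{proof}

Next, we take the extension $G$ into account. Choose $n$ such that
$p^n$ kills $U$. Multiplication by $p^n$ in $G$ factors through a
homomorphism $\sigma : B \to G$, whose composition with $G \to B$ is
$p^n$. In particular, $\sigma$ maps $B[p^n]$ to $U$. The map
$(b,u) \mapsto \sigma(b) + u$ yields an isomorphism
\begin{equation}\label{eqn:pres}
G \cong (B \times U)/B[p^n],
\end{equation}
where $B[p^n]$ is embedded by $b \mapsto (b, -\sigma(b))$. We define
likewise a $p$-divisible group over $C$,
\begin{equation}\label{eqn:Z}
\cZ := \big( B[p^{\infty}]_C \times \cY \times Y'_C \big)/B[p^n]_C,
\end{equation}
using the embedding $b \mapsto (b, -\psi \sigma(b), 0)$. Multiplication
by $p^n$ on the first factor induces a homomorphism
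\[ \rho : \cZ \longrightarrow B[p^{\infty}]_C = \cB_C[p^{\infty}]. \]
As $\psi$ vanishes modulo $s$, we see that $\cZ$ is an equivariant
deformation of $B[p^{\infty}] \times Y_+$, and that $\rho$ lifts the
first projection. The natural map $B[p^{\infty}]_C \to \cZ$ lifts
$(p^n,0)$.

\subsection{A polarized deformation}
\label{subsec:pol}

\begin{proposition}\label{prop:pol}
There is an abelian $\Gamma$-scheme $\cX$ over $S$ with
$X_0 = B \times P$, such that the inclusion of
$B[p^{\infty}] \times Y_+$ in $X_0[p^{\infty}]$ lifts to a homomorphism
$\iota : \cZ \to \cX_C[p^{\infty}]$.
\end{proposition}

\begin{proof}
Let $S_j := S/(s^j)$. Choose a polarization $\mu : \cB^t \to \cB$; it
may be inseparable. We construct by induction on $j$ compatible
equivariant deformations $\cX_j$ of $X_0$ and $\cZ_j$ of
$B[p^{\infty}] \times Y_+$ over $S_j$, with $\cZ_j = \cZ \otimes_C S_j$
for $j \leq e$, and homomorphisms
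\[ \nu : \cX_j^t \to \cX_j, \qquad
\iota : \cZ_j \to \cX_j[p^{\infty}], \qquad
\rho : \cZ_j \to \cB_{S_j}[p^{\infty}] \]
which lift $\mu \times \nu_P$, the inclusion and the projection.

Suppose that these are given over $S_j$. Equip the kernel $I$ of
$S_{j+1} \to S_j$ with the trivial divided powers. We use
Grothendieck--Messing theory in the following form (see
\cite[Chap.~V]{Messing}, and \cite[Chap.~5]{BBM} for duality). An exact
contravariant functor $\bD$ associates a free $S_{j+1}$-module with each
abelian scheme or $p$-divisible group over $S_j$. Lifts of such an object
to $S_{j+1}$ correspond to direct summands of that module lifting the
Hodge submodule. A homomorphism lifts if and only if it respects these
summands. The polarization $\nu$ defines an alternating form
$\langle \, , \, \rangle$ on $D := \bD(\cX_j)$, and it lifts if and only
if the chosen summand of $D$ is isotropic.

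Put $D_Z := \bD(\cZ_j)$ and $D_B := \bD(\cB_{S_j})$. Reducing modulo
$s$, we see that $\iota$ induces a surjection $D \to D_Z$, and that
$\rho$ identifies $D_B$ with a direct summand of $D_Z$. Let
$D' \subset D$ be the preimage of $D_B$. We claim that:

\smallskip\noindent
($*$) \quad The restriction of $\langle \, , \, \rangle$ to $D'$ is the
pull-back of the form defined by $\mu$ on $D_B$.

\smallskip

Indeed, the kernel $\cK$ of $\rho$ is a $p$-divisible group lifting
$Y_+$, and $\iota$ is a closed immersion. So we may form
$\cQ := \cX_j[p^{\infty}]/\iota(\cK)$, and then $D' = \bD(\cQ)$. Let
$q : \cX_j[p^{\infty}] \to \cQ$ and
$i : \cB_{S_j}[p^{\infty}] = \cZ_j/\cK \to \cQ$ be the natural maps.
Modulo $s$, we have $\cQ = B[p^{\infty}] \times Y_-$, and both
$q \nu q^t$ and $i \mu i^t$ reduce to $\mu \times 0$, because $\nu_P$
maps $Y_-^t$ to $Y_+$. By rigidity $q \nu q^t = i \mu i^t$, which
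proves ($*$).

The lift $\cB_{S_{j+1}}$ defines an isotropic summand
$\omega_B \subset D_B$. If $j < e$, then $\cZ$ defines a
$\Gamma$-stable lift $\omega_Z \subset D_Z$ of the Hodge submodule, which
contains $\omega_B$. If $j \geq e$, then the lifts containing $\omega_B$
form a nonempty affine space, and we choose a $\Gamma$-stable one
$\omega_Z$ by averaging. It remains to find a $\Gamma$-stable isotropic
lift $\omega \subset D$ which maps to $\omega_Z$.

We denote reduction modulo $s$ by a bar. The decomposition of
$X_0[p^{\infty}]$ gives
\[ \bar{D} = \bar{D}_B \oplus \bar{D}_+ \oplus \bar{D}_-, \qquad
\bar{\omega} = \bar{\omega}_B \oplus \bar{\omega}_+ \oplus
\bar{\omega}_-, \]
where $\bar{\omega}$ is the Hodge subspace. Put
$\bar{\omega}' := \bar{\omega}_B \oplus \bar{\omega}_-$. The lifts
$\omega$ form a torsor under
$\Hom(\bar{\omega}, \bar{D}/\bar{\omega}) \otimes I$. The map
$\bar{D}/\bar{\omega} \to \bar{D}_Z/\bar{\omega}_Z$ is surjective, with
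kernel $\bar{D}_-/\bar{\omega}_-$. So there exist lifts that map to
$\omega_Z$, and they form a torsor under
$\Hom(\bar{\omega}, \bar{D}_-/\bar{\omega}_-) \otimes I$.

Let $\omega$ be such a lift. The restriction of
$\langle \, , \, \rangle$ to $\omega$ takes its values in $I$, and hence
defines an alternating form
$\delta : \bar{\omega} \times \bar{\omega} \to I$. The k-th term to
control is its restriction to $\bar{\omega}'$. The module
$\omega_Z/\omega_B$ is a direct summand of $D_Z/D_B$, and $\omega$ maps
onto it with kernel $\omega \cap D'$. Thus $\omega \cap D'$ is a direct
summand of $\omega$ which reduces to $\bar{\omega}'$ and maps to
$\omega_B$. By ($*$), it follows that $\delta$ vanishes on
$\bar{\omega}' \times \bar{\omega}'$.

Modifying $\omega$ by
$h \in \Hom(\bar{\omega}, \bar{D}_-/\bar{\omega}_-) \otimes I$ adds
$\langle hx, y \rangle - \langle hy, x \rangle$ to $\delta(x,y)$. Since
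$\nu_P$ exchanges $Y_+$ and $Y_-$ and has degree prime to $p$, the form
identifies $\bar{D}_-/\bar{\omega}_-$ with the dual of
$\bar{\omega}/\bar{\omega}'$. So $(x,y) \mapsto \langle hx, y \rangle$
can be any $I$-valued bilinear form that vanishes on
$\bar{\omega} \times \bar{\omega}'$. Take a basis of $\bar{\omega}$
beginning with a basis of $\bar{\omega}'$. The strictly upper triangular
part of the matrix of $-\delta$ is such a form, and the corresponding
modification of $\omega$ is isotropic.

The isotropic lifts mapping to $\omega_Z$ therefore form a nonempty
affine space, and averaging yields a $\Gamma$-stable one. This completes
the induction. By rigidity, the maps $\nu$ are symmetric, and hence are
polarizations. Grothendieck's existence theorem now shows that the system
$(\cX_j)$, with its action of $\Gamma$, comes from an abelian scheme
over $S$.
\end{proof}

\begin{proposition}\label{prop:pos}
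The scheme $\cX$ of Proposition \ref{prop:pol} is adapted to $B$, and
$\N(\cX) \cong G \times V$ over $B$, where $V := \N^{w_d + 1}(\cX)$.
Moreover, $V$ is a vector group if $p$ is odd, and is killed by $4$ if
$p = 2$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lem:cm} (ii). The composition
\[ B[p^{\infty}]_C \longrightarrow \cZ
\stackrel{\iota}{\longrightarrow} \cX_C[p^{\infty}] \]
lifts the map induced by $(p^n,0) : B \to B \times P$. By the Serre--Tate
theorem \cite[Thm.~1.2.1]{Katz}, it comes from a homomorphism
$\beta : B_C \to \cX_C$. We also have the homomorphism
$\iota \psi : U_C \to \cX_C$. By (\ref{eqn:Z}), $\beta$ and
$\iota \psi \sigma$ agree on $B[p^n]_C$. In view of (\ref{eqn:pres}), the
sum of $\beta$ and $\iota \psi$ factors through a homomorphism
$G_C \to \cX_C$. The latter is equivariant, since $\psi$ is so, and
$\beta$, $\iota$ are so by rigidity. It therefore defines a homomorphism
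\[ \phi : G \longrightarrow \N(\cX). \]
Reducing modulo $s$, we see that $\phi$ commutes with the projections
to $B$.

Let $U_i \subset U$ be the subgroup defined by
$x_1 = \cdots = x_{i-1} = 0$, so that $U_1 = U$ and $U_{d+1} = 0$. The
formula for $\psi$ shows that $\phi(U_i) \subset \N^{w_i}$, and that the
induced map
\[ U_i/U_{i+1} \longrightarrow \N^{w_i}/\N^{w_i + 1} \]
sends $x_i$ to $x_i \, \partial/\partial z_i \in \Lie(Y)$. This map is an
isomorphism by (W) and Lemma \ref{lem:fil} (i). For the same reasons,
$\N^j = \N^{j+1}$ whenever $1 \leq j \leq w_d$ and $j$ is none of the
$w_i$. Hence $\phi$ induces isomorphisms $U \to \N^1/V$ and
$G \to \N(\cX)/V$. It follows that $\N(\cX) \cong G \times V$.

By (W) again, $V = \N^j$ for some $j \geq (e-1)/2$, with $j \geq e/2$ if
$p$ is odd. We conclude by Lemma \ref{lem:fil} (ii) and (iii).
\end{proof}

\medskip\noindent
{\sc Proof of Theorem \ref{thm:first}}.
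With the notation of (\ref{eqn:G}), we have
$G \cong (G/U) \times_B (G/T)$. Apply Proposition \ref{prop:zero} or
\ref{prop:pos} to $G/T$. We obtain an integer $e$ and an abelian
$\Gamma$-scheme $\cX$, adapted to $B$, such that
$\N(\cX) \cong (G/T) \times V$ over $B$, where $V$ is as in the
statement. (If $U$ is trivial, take $e = 1$, $\cX = \cB$ and $V = 0$.)
Now Proposition \ref{prop:tori}, applied to $H = G/U$, yields an abelian
variety $A$ with semi-abelian reduction over $L$, such that
\[ \cA_k \cong (G/U) \times_B \N(\cX) \cong G \times V. \]

\section{A bound for the period}
\label{sec:per}

We assume that $p > 0$, and denote Euler's function by $\varphi$. For
$g \geq 1$, let $m(g)$ be the largest integer $m$ such that
$\varphi(m) \leq 2g$. Then $m(2) = 12$. Also, $m(g) \leq 8 g^2$, because
$\varphi(m) \geq \sqrt{m/2}$.

\begin{proposition}\label{prop:per}
Let $A$ be an abelian variety of dimension $g$ over $K$, with
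semi-abelian reduction over a tame extension. If $p^r \geq m(g)$, then
$p^r$ kills every connected unipotent algebraic subgroup of $\cA_k$.
\end{proposition}

\begin{proof}
The extension in question is the field $L$ of Section \ref{sec:tame},
for some $e$. Let $\cX$ be the neutral component of the N\'eron model of
$A_L$. By (\ref{eqn:edix}), $\N(\cX)$ is open in $\cA_k$. As $X_0$ is
semi-abelian, every connected unipotent algebraic subgroup of $\cA_k$
lies in $\N^1$. We may assume that $\N^1 \neq 0$. Then $\N^1 = \N^j$,
where $j$ is the least positive weight of $X_0$.

Let $\zeta$ generate $\Gamma$. Its action on $X_0$ is annihilated by the
product of its characteristic polynomials on the maximal torus and on the
abelian quotient. This product has degree $\leq 2g$, and its irreducible
factors are cyclotomic polynomials whose indices divide $e$. The
eigenvalue $\zeta^{-j}$ of $\Lie(X_0)$ is a root of one of these factors.
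Since $p \nmid e$, the order $m$ of that eigenvalue satisfies
$\varphi(m) \leq 2g$. Hence $j \geq e/m \geq e/m(g)$. By Lemma
\ref{lem:fil} (iii), we obtain $p^r \N^j \subset \N^{p^r j} = 0$.
\end{proof}

\medskip\noindent
{\sc Proof of Theorem \ref{thm:second}}.
Suppose that the neutral component of $\cA_k$ is isogenous to $W_n$. It
is then unipotent of dimension $n$, and is not killed by $p^{n-1}$. In
both cases of the statement, $p > 2n + 1$, so that $A$ acquires
semi-abelian reduction over a tame extension (see \cite[\S 2]{ST} and
\cite[Exp.~IX]{SGA7}). If $n = 2$, then $p^{n-1} \geq 13 > m(2)$. If
$n = 3$, then $p^{n-1} \geq 121 > 72 \geq m(3)$. If $n \geq 4$, then
$p^{n-1} > 8 n^3 \geq m(n)$. Each case contradicts Proposition
\ref{prop:per}.

\end{document}
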